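# A short proof of the exponential accuracy of the SOF method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen, Brøns and Starke showed that their SOF iteration approximates the slow manifold of an analytic slow-fast system, and the tangent spaces to its fast fibers, with exponentially small error. We give a short, self-contained proof. It consists of one lemma applied twice, and the exponential estimate in that lemma comes from Schwarz's lemma. The proof also gives pointwise error bounds and corrects two clauses of the original statement.

## 1. Known results and what is new

Consider an analytic slow-fast system whose fast linearization is invertible but not necessarily hyperbolic. Neishtadt [2] proved that it has a slow manifold which is invariant up to an error $O(e^{-c/\epsilon})$. Kristiansen and Wulff [3, Appendix A] proved this estimate for the "straightening out" (SO) iteration of Fraser and Roussel [4] and MacKay [5], whose manifolds contain all nearby equilibria. Kaper and Kaper [6] had analysed that iteration to each finite order.

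Kristiansen, Brøns and Starke [1] added a second iteration for the fiber directions and called the combination the SOF method; see also [7]. Their main result, [1, Theorem 4.1], is an exponential estimate for both objects.

The only proof of that theorem I know has two parts.

* The first is imported from [3]. It makes $O(1/\epsilon)$ successive changes of the fast variable. Each uses the implicit function theorem for a newly transformed system, whose bounds must be carried through the induction.
* The second, [1, §5], is a separate induction over changes of the slow variable, with its own solvability lemma and error recursion.

Slow manifolds can also be estimated by Gevrey majorants [8]. That method concerns power series in $\epsilon$, whereas the theorem concerns the SOF iterates and assumes no regularity in $\epsilon$.

The present proof makes two simplifications.

1. **There is no error recursion.** We solve one implicit equation and insert a complex parameter $z$ into the iteration. The only inequality carried through the induction is "slope at most 1". Consecutive iterates agree to high order at $z=0$, so Schwarz's lemma makes them exponentially close at $z=1$.
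2. **There is no second induction.** The fiber iteration is exactly the SO iteration of an auxiliary slow-fast system, so the same lemma applies to it.

No sequence of transformed systems is estimated. The tools are the contraction principle, Cauchy's estimate and Schwarz's lemma. No result of [1], [2] or [3] is used.

Both devices have precedents. Gelfreich and Vieiro [9] use an auxiliary parameter and the maximum principle to approximate near-identity maps by flows. Decoupling slow and fast variables by a Riccati equation is classical [10]. What is new is their use to reduce the whole theorem to the lemma in §3.

## 2. Statement

### Setting

For $S\subset\mathbb R^n$, let $S+ir$ be its open complex $r$-neighbourhood, with $S+i0=S$. We write $D$ for the derivative in the slow variable. For a matrix function $\phi$, the derivative in the direction $v$ is $D\phi[v]$.

Let $\mathcal U\subset\mathbb R^{n_s}$ and $\mathcal V\subset\mathbb R^{n_f}$ be open, with $\mathcal V$ bounded and $0\in\mathcal V$. Consider
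$$
\begin{aligned}
\dot x_0&=\epsilon X_0(x_0,y_0)=\epsilon\big(\Lambda_0(x_0)+\mu_0(x_0)y_0+T_0(x_0,y_0)\big),\\
\dot y_0&=Y_0(x_0,y_0)=\rho_0(x_0)+A_0(x_0)y_0+R_0(x_0,y_0),
\end{aligned}\tag{1}
$$
where $T_0,R_0=O(|y_0|^2)$. We make the standing assumptions of [1]. The functions $X_0,Y_0$ are holomorphic on $(\mathcal U+i\chi_0)\times(\mathcal V+i\nu_0)$ and real for real arguments, and
$$
|X_0|,\ |Y_0|,\ |A_0^{-1}|\le M,\qquad |\rho_0|\le M\epsilon .
$$
They may depend on $\epsilon>0$ in any way compatible with these bounds. All constants below, including those in $O(\cdot)$, are independent of $\epsilon$ and of the point in the stated domain.

### The method

The **SO iteration** of a system $\dot x=\epsilon F(x,w)$, $\dot w=G(x,w)$ is
$$
w_0=0,\qquad G(x,w_n)=\epsilon\,Dw_{n-1}\,F(x,w_n).\tag{2}
$$
The failure of a graph $w=w(x)$ to be invariant is measured by its **defect**
$$
\Delta[w]=G(x,w)-\epsilon\,Dw\,F(x,w).
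$$

The **SOF method** first takes $\eta$ to be the $N_1$-th SO iterate of (1). After the substitution $y_0=y+\eta(x_0)$, the vector field is $(\epsilon\tilde X,\tilde Y)$, where
$$
\begin{aligned}
\tilde X(x,y)&=X_0(x,y+\eta(x))=\tilde\Lambda(x)+\tilde\mu(x)y+O(|y|^2),\\
\tilde Y(x,y)&=Y_0(x,y+\eta(x))-\epsilon D\eta(x)\tilde X(x,y)=\rho(x)+\tilde A(x)y+O(|y|^2).
\end{aligned}\tag{3}
$$
It then takes $\phi=\phi_{N_2}$, where $\phi_0=0$ and the $n_s\times n_f$ matrices $\phi_n(x)$ solve
$$
\tilde\mu+\epsilon D\tilde\Lambda\,\phi_n-\phi_n\tilde A-\theta\epsilon\,\phi_n\,D\rho\,\phi_n
=\epsilon D\phi_{n-1}[\tilde\Lambda-\theta\phi_n\rho].\tag{4}
$$
For $\theta=0$ this is the linear recursion of [1, §4], with the index shifted by one. It is derived there after discarding the exponentially small term $\rho$. The choice $\theta=1$ retains that term. We treat both choices together.

The resulting transformation is
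$$
\Phi:(x,y)\mapsto(x_0,y_0),\qquad x_0=x+\epsilon\phi(x)y,\quad y_0=y+\eta(x_0).\tag{5}
$$

**Theorem.** *Fix $0\le\underline\chi<\chi_0$ and $0\le\underline\nu<\nu_0$. There are $\epsilon_0,c,C>0$ such that, for each $0<\epsilon\le\epsilon_0$, there are $N_1,N_2=O(1/\epsilon)$ for which the method is well defined for $\theta\in\{0,1\}$ and the following hold on $(\mathcal U+i\underline\chi)\times(\mathcal V+i\underline\nu)$.*

**(a)** *$\Phi$ is a real analytic embedding into $(\mathcal U+i\chi_0)\times(\mathcal V+i\nu_0)$, and $\Phi-\mathrm{id}=O(\epsilon)$. It transforms (1) into*
$$
\dot x=\epsilon\big(\Lambda(x)+\mu(x)y+T(x,y)\big),\qquad
\dot y=\rho(x)+A(x)y+R(x,y),\tag{6}
$$
*where $T=Q(x)y^2+O(|y|^3)$ and $R=O(|y|^2)$.*

**(b)** *Both $\rho$ and $\mu$ are $O(e^{-c/\epsilon})$. Moreover, at every point,*
$$
|\rho|+\big|\mu+(1-\theta)\epsilon\,\phi\,D\rho\,\phi\big|\le Ce^{-c/\epsilon}|\Lambda|.\tag{7}
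$$
*The equilibria of (6) with $|y|\le c$ are exactly the points with $\Lambda(x)=0$ and $y=0$. At these points $\rho$ vanishes, and for $\theta=1$ so does $\mu$.*

**(c)** *The functions $\Lambda-\Lambda_0$, $A-A_0$, $R-R_0$ and $T-T_0+\mu_0A_0^{-1}R_0$ are $O(\epsilon)$.*

**(d)** *The matrices $\phi$ for $\theta=0$ and $\theta=1$ differ by $O(e^{-c/\epsilon})$.*

### Relation to the original statement

This is [1, Theorem 4.1], with (7) and (d) added and with two clauses corrected. Section 5 shows that both are false as printed in the arXiv version.

* The original asserts that $\mu$ vanishes exactly at equilibria. This requires retaining $\rho$ in (4). By (d), doing so changes the transformation only by an exponentially small amount.
* The original asserts $T-T_0=O(\epsilon)$. By (c), this holds exactly when $\mu_0A_0^{-1}R_0=O(\epsilon)$, for example when the system is affine in $y_0$. In general, no transformation that is $\epsilon$-close to the identity achieves it together with the other conclusions.

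## 3. The lemma

We use two standard facts about holomorphic maps between finite-dimensional complex normed spaces.

* **Cauchy's estimate.** If $|f|\le m$ on the ball of radius $r$ about $x$, then $|Df(x)|\le m/r$.
* **Schwarz's lemma.** If $|h|\le m$ on the disc $|z|<r$ and $h$ is divisible by $z^k$, then $|h(z)|\le m(|z|/r)^k$.

**Lemma.** *Let $\Omega\subset\mathbb C^{n_s}$ be open, and let $F,G$ be holomorphic on $\Omega\times\{|w|<1/L\}$, with*
$$
|F|,\ |G|,\ |\partial_wG(x,0)^{-1}|\le L,\qquad |G(x,0)|\le L\epsilon .
$$
*Put $K=6L^2$, and let $\Omega_n$ be the set of points at distance greater than $nK\epsilon$ from the complement of $\Omega$.*

*There is $b=b(L)>0$ such that, for $\epsilon\le\epsilon_0(L)$ and every $n\ge1$, equation (2) has a unique solution $w_n$ on $\Omega_n$ with $|w_n|\le b$. It is holomorphic, and*
$$
|w_n|\le K\epsilon,\qquad |Dw_n|\le1,\qquad
|\Delta[w_n]|\le4\epsilon\,2^{-n}\,|F(x,w_n)|.\tag{8}
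$$
*If $F,G$ are real for real arguments, or depend holomorphically on a parameter, then the same is true of $w_n$.*

**Proof.** *Solving the implicit equation.* Fix $x\in\Omega$ and a linear map $P$ with $|P|<2$. The solutions of $G(x,w)=\epsilon PF(x,w)$ are the fixed points of
$$
S(w)=w-\partial_wG(x,0)^{-1}\big(G(x,w)-\epsilon PF(x,w)\big).
$$
We have $|S(0)|\le3L^2\epsilon$. Cauchy's estimate gives $|S'(w)|\le C(L)(|w|+\epsilon)$ for $|w|\le1/(2L)$. So for a small $b=b(L)$ and all small $\epsilon$, the map $S$ is a $\frac12$-contraction of the ball $|w|\le b$ into itself. Its fixed point $W(x,P)$ satisfies $|W|\le2|S(0)|\le K\epsilon$. As the uniform limit of the iterates $S^k(0)$, it is holomorphic in $x$, $P$ and any parameter, and real for real data.

*Inserting a parameter.* For complex $|z|<2$, define
$$
w_0=0,\qquad w_n(x,z)=W\big(x,\;z\,Dw_{n-1}(x,z)\big).\tag{9}
$$
At $z=1$ this is (2). Suppose $|Dw_{n-1}|\le1$ on $\Omega_{n-1}$. Then $w_n$ is defined and holomorphic there, and bounded by $K\epsilon$. Cauchy's estimate on balls of radius $K\epsilon$ gives $|Dw_n|\le1$ on $\Omega_n$. By induction, all the iterates exist and satisfy the first two bounds in (8).

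*Applying Schwarz's lemma.* We claim that $w_n\equiv w_{n-1}\pmod{z^{n-1}}$. This is vacuous for $n=1$. If it holds for $n$, then $zDw_n\equiv zDw_{n-1}\pmod{z^n}$, and (9) gives it for $n+1$.

For $x\in\Omega_n$, the function $Dw_{n-1}-Dw_n$ is therefore divisible by $z^{n-1}$ and bounded by $2$ on $|z|<2$. At $z=1$ its norm is thus at most $2\cdot2^{-(n-1)}$. Finally, (2) gives
$$
\Delta[w_n]=\epsilon\,(Dw_{n-1}-Dw_n)\,F(x,w_n).\qquad\blacksquare
$$

## 4. Proof of the theorem

Let $U_j$ and $V_j$ be the open $jd$-neighbourhoods of $\mathcal U+i\underline\chi$ and $\mathcal V+i\underline\nu$. Here $d>0$ is fixed so that $U_6\times V_6$ lies in the domain of (1). Throughout, $\epsilon$ is sufficiently small.

**Step 1: the slow manifold.** Apply the lemma to (1) with $\Omega=U_6$. Call its constant $K_1$, and take $N_1=\lfloor d/(K_1\epsilon)\rfloor$. On $U_5$ we obtain $\eta$, with $|\eta|\le K_1\epsilon$ and $|D\eta|\le1$. Its defect is $\rho$. Hence, on $U_5\times V_5$,
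$$
|\rho|\le4\epsilon\,2^{-N_1}|\tilde\Lambda|,\qquad
\tilde X=X_0+O(\epsilon),\qquad \tilde Y=Y_0+O(\epsilon).\tag{10}
$$
Cauchy's estimate then gives, on $U_4$,
$$
\tilde\mu,\ D\tilde\Lambda=O(1),\qquad \tilde A=A_0+O(\epsilon)=O(1),\qquad D\rho=O(\epsilon2^{-N_1}).\tag{11}
$$

**Step 2: the fibers.** Multiplied by $\epsilon$, equation (4) says that the matrices $\epsilon\phi_n$ are the SO iterates of the system
$$
\dot x=\epsilon\big(\tilde\Lambda-\theta\epsilon^{-1}w\rho\big),\qquad
\dot w=\epsilon\tilde\mu+\epsilon D\tilde\Lambda\,w-w\tilde A-\theta\,w\,D\rho\,w.\tag{12}
$$
This system satisfies the hypotheses of the lemma on $\Omega=U_4$, uniformly for complex $|\theta|<2^{N_1}$. Indeed, by (10) and (11):

* $\theta\rho$ and $\theta D\rho$ are $O(\epsilon)$, so $F$ and $G$ are bounded for $|w|<1$;
* $G(x,0)=\epsilon\tilde\mu=O(\epsilon)$;
* $\partial_wG(x,0)$ is $O(\epsilon)$-close to $w\mapsto-wA_0$, so its inverse is bounded.

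Call the resulting constant $K_2$, and take $N_2=\lfloor d/(K_2\epsilon)\rfloor$. On $U_3$ we obtain $\phi$, with
$$
|\phi|\le K_2,\qquad
|\epsilon^{-1}\Delta[\epsilon\phi]|\le4\cdot2^{-N_2}\,|\tilde\Lambda-\theta\phi\rho|,\tag{13}
$$
where $\Delta$ is the defect for (12). Choose $c>0$ so that $2^{-N_1}$ and $2^{-N_2}$ are $O(e^{-c/\epsilon})$.

Schwarz's lemma in $\theta$ gives $|\phi_{\theta=1}-\phi_{\theta=0}|\le2K_22^{-N_1}$, which is (d). From now on $\theta\in\{0,1\}$.

**Step 3: reading off the conclusions.**

*(a)* On $U_2\times V_2$, the function $\epsilon\phi(x)y$ and its $x$-derivative are $O(\epsilon)$. So $\Phi$ is a real analytic local diffeomorphism into $U_3\times V_3$, and $\Phi-\mathrm{id}=O(\epsilon)$.

Two points of $U_1\times V_1$ with the same image have the same $y$, and their slow coordinates satisfy $|x-x'|=O(\epsilon)$. The segment joining them lies in $U_2$. Hence $|x-x'|\le O(\epsilon)|x-x'|$, and $x=x'$.

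Differentiating (5) shows that the new vector field $(\epsilon X,Y)$ is determined by
$$
Y=\tilde Y(x+\epsilon\phi y,\,y),\qquad
X+\epsilon D\phi[X]\,y=\tilde X(x+\epsilon\phi y,\,y)-\phi Y.\tag{14}
$$
Its Taylor expansion in $y$ is (6), with the same $\rho$ as in (3).

*(b)* The terms of degree 0 and 1 in (14) give
$$
\Lambda=\tilde\Lambda-\phi\rho,\qquad
\mu=\tilde\mu+\epsilon D\tilde\Lambda\,\phi-\phi\tilde A-\epsilon\,\phi\,D\rho\,\phi-\epsilon D\phi[\Lambda].
$$
Comparing with (12),
$$
\mu=\epsilon^{-1}\Delta[\epsilon\phi]+(1-\theta)\,\epsilon\,\big(D\phi[\phi\rho]-\phi\,D\rho\,\phi\big).\tag{15}
$$
By (10), $|\phi\rho|\le\frac12|\tilde\Lambda|$, so $|\tilde\Lambda|\le2|\Lambda|$. Now (10), (13) and (15) give (7). Since $\Lambda$ is bounded and $D\rho=O(e^{-c/\epsilon})$, both $\rho$ and $\mu$ are $O(e^{-c/\epsilon})$.

If $\Lambda(x)=0$, then $\rho(x)=0$, so $(x,0)$ is an equilibrium. Conversely, an equilibrium of (1) with $x_0\in U_5$ and $|y_0|\le b$ solves (2), because both sides vanish. Uniqueness in Step 1 gives $y_0=\eta(x_0)$. Thus $y=0$ and $\Lambda(x)=0$. Decreasing $c$ so that $c\le b/2$ completes (b).

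*(c)* By (10) and (14), on $U_2\times V_2$,
$$
Y=Y_0+O(\epsilon),\qquad X=X_0-\phi Y_0+O(\epsilon).
$$
By Cauchy's estimate at $y=0$ and the boundedness of $V_2$, these relations hold separately for the constant terms, the linear terms and the remainders. The first relation gives $A-A_0=O(\epsilon)$ and $R-R_0=O(\epsilon)$. The second gives
$$
\Lambda=\Lambda_0+O(\epsilon),\qquad
\mu=\mu_0-\phi A_0+O(\epsilon),\qquad
T=T_0-\phi R_0+O(\epsilon).
$$
Since $\mu=O(\epsilon)$ by (b), we have $\phi=\mu_0A_0^{-1}+O(\epsilon)$, and (c) follows. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the proof above.

### The two corrections are necessary

**Example 1: for $\theta=0$, $\mu$ need not vanish at an equilibrium.** On a bounded neighbourhood of the origin, take
$$
\dot x_0=\epsilon(x_0+y_0),\qquad \dot y_0=-y_0-\epsilon(x_0+y_0).
$$
The SO iterates are $(s_n-1)x$, where $s_0=1$ and $s_n=1/(1+\epsilon s_{n-1})$. This recursion is injective and $s_1\ne s_0$, so $s_n\ne s_{n-1}$ for every $n$. With $s=s_{N_1}$,
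$$
\tilde\Lambda=sx,\qquad \tilde\mu=1,\qquad \tilde A=-1-\epsilon s,\qquad \rho=\epsilon s\,(s_{N_1-1}-s)\,x .
$$
For $\theta=0$, recursion (4) gives $\phi_n=-1/(1+2\epsilon s)$ for all $n\ge1$. At the equilibrium $x=0$, equation (15) gives $\mu=-\epsilon\phi^2D\rho\ne0$, for all $N_1,N_2\ge1$.

**Example 2: $T-T_0=O(\epsilon)$ can be unattainable.** Let $\mathcal U=\mathbb R$, let $\mathcal V$ be a small disc about the origin in the plane of $y_0=(q,p)$, and take
$$
\dot x_0=\epsilon q,\qquad \dot q=p,\qquad \dot p=-q+q^2 .
$$
Here $\Lambda_0=T_0=0$. Fix a nonconstant periodic orbit of the oscillator inside $\mathcal V$. Along it $\dot p$ has mean zero, so $q$ has the same mean $m>0$ as $q^2$. Hence $x_0$ has mean speed $m\epsilon$.

For small $\epsilon$, any coordinate change that is $\epsilon$-close to the identity contains this trajectory in its image. It keeps $x-x_0$ bounded, so $x$ also has mean speed $m\epsilon$. But if $\Lambda-\Lambda_0$, $\mu$ and $T-T_0$ were all $O(\epsilon)$, then $\dot x$ would be $O(\epsilon^2)$, a contradiction.

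### Higher-order approximation of the fibers

The same lemma handles the curvature iteration of [1, §7], which is the case $k=2$ below, and every higher fixed order.

**Corollary.** *Fix $k\ge2$. For $2\le j\le k$, suppose that the operator $\omega\mapsto\partial_y\omega\,A_0(x)y$, acting on $\mathbb C^{n_s}$-valued homogeneous polynomials of degree $j$ in $y$, has an inverse bounded uniformly in $x$ and $\epsilon$. Then there is a real analytic change of variables on the domain of the theorem, $\epsilon$-close to the identity, after which $\rho$ and the terms of $X$ of degrees $1,\dots,k$ in $y$ are bounded by $Ce^{-c/\epsilon}|\Lambda|$. The constants depend on $k$.*

**Proof.** Apply the theorem with $\theta=1$ on a slightly larger domain. Treat $j=2,\dots,k$ in turn, giving up a fixed margin of the domain each time.

Substitute $x+\omega(x,y)$ for $x$, where $\omega=O(\epsilon)$ is homogeneous of degree $j$ in $y$. As in (a), this is an embedding, and the new slow field $X'$ satisfies
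$$
X'+D\omega[X']=X(x+\omega,y)-\epsilon^{-1}\partial_y\omega\;Y(x+\omega,y).
$$
This leaves $\Lambda$, $\rho$, $A$ and the terms of $X$ of degree below $j-1$ unchanged. The term of degree $j-1$ changes by $-\epsilon^{-1}\partial_y\omega\,\rho=O(|\rho|)$. The term $X^{[j]}$ of degree $j$ becomes $\epsilon^{-1}\Delta[\omega]$, where $\Delta$ is the defect for
$$
\dot x=\epsilon\Lambda,\qquad
\dot\omega=\epsilon X^{[j]}+\epsilon D\Lambda\,\omega-\partial_y\omega\,Ay .
$$
Since $A=A_0+O(\epsilon)$, the lemma applies to this system. Take $\omega$ to be its SO iterate of order a small constant times $1/\epsilon$, and use (8). $\blacksquare$

## References

1. K. U. Kristiansen, M. Brøns, J. Starke, *An iterative method for the approximation of fibers in slow-fast systems*, SIAM J. Appl. Dyn. Syst. 13 (2014). Citations refer to arXiv:1208.6420.
2. A. I. Neishtadt, *Persistence of stability loss for dynamical bifurcations I*, Differential Equations 23 (1987), Lemma 1.
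3. K. U. Kristiansen, C. Wulff, *Exponential estimates of symplectic slow manifolds*, arXiv:1208.4219.
4. M. R. Roussel, S. J. Fraser, *Geometry of the steady-state approximation: perturbation and accelerated convergence methods*, J. Chem. Phys. 93 (1990), 1072–1081.
5. R. S. MacKay, *Slow manifolds*, in *Energy Localisation and Transfer*, World Scientific, 2004, 149–192.
6. H. G. Kaper, T. J. Kaper, *Asymptotic analysis of two reduction methods for systems of chemical reactions*, Physica D 165 (2002), 66–93.
7. K. U. Kristiansen, *Computation of saddle-type slow manifolds using iterative methods*, SIAM J. Appl. Dyn. Syst. 14 (2015); arXiv:1403.6583.
8. P. De Maesschalck, K. Kenens, *Gevrey asymptotic properties of slow manifolds*, Nonlinearity 33 (2020), 341–387.
9. V. Gelfreich, A. Vieiro, *On exponentially accurate approximation of a near the identity map by an autonomous flow*, arXiv:2411.03188.
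10. K. W. Chang, *Singular perturbations of a general boundary value problem*, SIAM J. Math. Anal. 3 (1972), 520–526.
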